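\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\Dt{\partial_t}
\def\ddt{\frac{d}{dt}}
\def\eb{\varepsilon}
\def\E{\mathcal E}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Convective Cahn--Hilliard equation and small divisors]
{Global solvability, blow up and small divisors for the multidimensional convective Cahn--Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $\Dt u+u\,b\cdot\nabla u+\Delta(\Delta u+|u|^pu)=0$ on the torus of dimension $d=2$ or $3$. Its Burgers term acts along one direction only, and we show that the effect of this term is decided by the arithmetic of that direction. For $d=2$ and $0<p<\frac25$, all solutions are global if and only if the direction is irrational. In both dimensions the critical exponent for the existence of an absorbing ball is $p=\frac2{4+\omega}$, where $\omega$ is the Diophantine exponent of $b$. For almost every $b$, such a ball exists exactly when $p<\frac2{d+3}$. The vector $b$ may be arbitrarily short. Applications to the Kuramoto--Sivashinsky equation and to the convective Cahn--Hilliard equation with a double-well potential are given.
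\end{abstract}

\maketitle

\section{Introduction}

For every $p>0$, solutions of the Cahn--Hilliard (CH) equation with concave potential
$$
\Dt u+\Delta(\Delta u+|u|^pu)=0
$$
which have zero mean and negative energy exist only for a finite time, see \cite{EZ,Le}. A convective term of Burgers type can remove singularities of this kind. For second order equations on an interval this follows from comparison arguments \cite{LPSS}. For the CH equation, where comparison is not available, the effect was found by Eden, Kalantarov and Zelik \cite{EKZ}. They proved that the periodic problem for
$$
\Dt u+u\partial_xu+\partial_x^2(\partial_x^2u+|u|^pu)=0
$$
is globally solvable and dissipative when $p<\frac49$, whereas blow up survives when $p\ge2$. Bilgin, Kalantarov and Zelik \cite{BKZ} reached $p\le\frac12$ for the flux $u|u|$ under the boundary conditions $u=\partial_x^2u=0$. Both global results are one-dimensional.

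As a model of phase separation in a driving field \cite{Leu}, the convective CH equation is posed in two or three dimensions. The subject of this paper is the corresponding problem
\begin{equation}\label{cch}
\Dt u+u\,b\cdot\nabla u+\Delta(\Delta u+|u|^pu)=0,\qquad u\big|_{t=0}=u_0,
\end{equation}
on $\T^d=(\R/2\pi\Z)^d$, $d\in\{2,3\}$. Here $b\ne0$ is a constant vector and $u_0\in L^2(\T^d)$ has zero mean. It is noted in \cite[Remark 3.3]{EKZ} that blow up for the cubic nonlinearity carries over to several dimensions. We know of no global result for \eqref{cch} with large data. The difficulty is that the backward diffusion acts in all directions and the Burgers term in only one. The background flow method \cite{BG,G} used in \cite{EKZ} gives no direct control across the flow.

The Burgers term can nevertheless control the whole solution, because its lines may wind densely around the torus. How fast they do so is measured by the smallest divisor
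$$
\gamma(N):=\min\{|k\cdot b|:\ k\in\Z^d,\ 0<|k|\le N\},\qquad N\ge1.
$$
The vector $b$ is {\it resonant} if $\gamma(N)=0$ for some $N$. Otherwise its ordinary and uniform Diophantine exponents are
$$
\omega:=\limsup_{N\to\infty}\frac{\log(1/\gamma(N))}{\log N},\qquad
\hat\omega:=\liminf_{N\to\infty}\frac{\log(1/\gamma(N))}{\log N},
$$
and $d-1\le\hat\omega\le\omega\le\infty$. We call \eqref{cch} {\it dissipative} if all solutions are global and some ball of $L^2$ absorbs every bounded set of initial data. Our main result is the following.

\begin{theorem}\label{main}
Let $d\in\{2,3\}$ and $0<p\le1$. If $b$ is resonant, then \eqref{cch} has solutions with smooth data which blow up in finite time. If $b$ is non-resonant, then:
\begin{itemize}
\item[(i)] for $p<\frac2{4+\hat\omega}$, every solution is global and bounded in $L^2$;
\item[(ii)] for $p<\frac2{4+\omega}$, there is a constant $C_*$, independent of $u_0$, such that
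$$
\|u(t)\|_{L^2}\le C_*\quad\text{for all }t\ge1,
$$
so that \eqref{cch} is dissipative, and it has a compact global attractor;
\item[(iii)] for $p>\frac2{4+\omega}$, the set of equilibria is unbounded in $L^2$, so that \eqref{cch} is not dissipative.
\end{itemize}
\end{theorem}

In the plane $\hat\omega=1$ for {\it every} irrational direction, and in both dimensions $\omega=d-1$ for almost every $b$. This leads to two necessary and sufficient conditions.

\begin{corollary}\label{cor}
{\rm(a)} Let $d=2$ and $0<p<\frac25$. All solutions of \eqref{cch} are global if and only if $b_1$ and $b_2$ are linearly independent over $\mathbb Q$.

{\rm(b)} Let $d\in\{2,3\}$. For almost every $b\in\R^d$, equation \eqref{cch} with $0<p\le1$ is dissipative if and only if $p<\frac2{d+3}$.
\end{corollary}

Boundedness and dissipativity are really different properties here. If $d=2$, $0<p<\frac25$ and $b_2/b_1$ is a Liouville number, then $\hat\omega=1$ and $\omega=\infty$. Every solution is then bounded, but there is no absorbing ball.

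We stress what is not proved. For non-resonant $b$, the threshold in Theorem \ref{main} is sharp for dissipativity. We do not show that finite time blow up begins at $p=\frac2{4+\hat\omega}$.

The length of $b$ plays no role in Theorem \ref{main}. This differs from the suppression of blow up by a strong prescribed flow, as in \cite{HXZ,KX}. Indeed, a constant linear drift has no effect at all, since it disappears in a moving frame. A closer relative is the decay theory of periodic entropy solutions of scalar conservation laws. For the flux $bu^2/2$, the decay criterion of Panov \cite{Pa} is exactly non-resonance. That theorem is qualitative and uses the full family of entropy inequalities. To overcome a superlinear instability we need the sharp rate, and only the energy identity is at our disposal.

We obtain this rate by correcting the energy with the cubic functional
$$
J(u)=\tfrac12\int u^2\,(b\cdot\nabla-\nu\Delta)^{-1}u\,dx .
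$$
For $d=1$ and $\nu=0$, this is the pairing of the energy density with the primitive of $u$. That pairing comes from Tartar's div-curl argument \cite{Ta}, and it was used for the Kuramoto--Sivashinsky equation by Giacomelli and Otto \cite{GO}. A different corrected energy for that equation, which also gives bounds independent of the data, is due to Ingimarson, Kukavica and Xu \cite{IKX}. For $d\ge2$ there is no bounded primitive along $b$. We replace it by the above resolvent, with $\nu$ matched to the small divisors. As in \cite{EKZ}, the auxiliary parameter is chosen according to the size of the solution.

Section \ref{s1} contains the local theory and two arithmetic lemmas. In Section \ref{s2} we construct the blowing up solutions and the large equilibria. Global existence and dissipativity are proved in Section \ref{s3}. In Section \ref{s4} we find the size of the attractor of the Kuramoto--Sivashinsky equation with an irrational drift direction, and we extend the uniform estimate of \cite{EKZ} for the Kolmogorov--Sivashinsky--Spiegel equation to two dimensions.

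\section{Notations and preliminaries}\label{s1}

The torus carries the Lebesgue measure of total mass one. We write $\la u\ra$ for the mean value, $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2$, and $\|\cdot\|_q$ for the norm of $L^q$. The phase space $H$ consists of the real $L^2$-functions with zero mean. We put
$$
B:=b\cdot\nabla,\qquad
\ell(N):=\begin{cases}1,&d=2,\\ \log N,&d=3.\end{cases}
$$
Unless stated otherwise, $c$ and $C$ are positive absolute constants.

The global results hold for the more general equation
\begin{equation}\label{gen}
\Dt u+uBu+\Delta(\Delta u+f(u))=0,
\end{equation}
where $f\in C^1(\R)$ and, for some $\lambda,a\ge0$ and $0<p\le1$,
\begin{equation}\label{f}
f(0)=0,\qquad |f'(u)|\le\lambda+a|u|^p.
\end{equation}
Solutions are understood in the sense of the Duhamel formula.

\begin{proposition}\label{local}
For every $u_0\in H$, equation \eqref{gen} has a unique maximal solution $u\in C([0,T_*),H)$, which depends continuously on $u_0$. If $T_*<\infty$, then $\|u(t)\|\to\infty$ as $t\to T_*$. Moreover,
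$$
u\in C((0,T_*),H^2)\cap L^2_{loc}((0,T_*),H^3),\qquad \Dt u\in L^2_{loc}((0,T_*),H^{-1}),
$$
and for smooth $u_0$ this regularity holds up to $t=0$.
\end{proposition}

\begin{proof}
The argument is standard. The maps $u\mapsto u^2$ and $u\mapsto f(u)$ are Lipschitz from bounded subsets of $L^2$ to $L^1$. For $1\le r\le q\le\infty$ and $0<t\le1$,
$$
\|\nabla^je^{-t\Delta^2}\|_{L^r\to L^q}\le C_j\,t^{-\frac j4-\frac d4(\frac1r-\frac1q)}.
$$
Since $\frac12+\frac d8<1$, the contraction principle gives a solution on an interval whose length depends only on $\|u_0\|$. For $t>0$, the same bound gives successively $u\in L^q$ for $q<3$, then $u\in L^q$ for $q<\infty$, and then $u\in L^\infty\cap H^1$. Thus $u^2$ and $f(u)$ are locally bounded in $H^1$, and the linear theory gives the rest.
\end{proof}

This regularity justifies all the differentiations and integrations by parts below. The proof also shows that an $L^2$-bound on $[t-1,t]$ gives an $H^1$-bound at time $t$. Hence a dissipative equation \eqref{gen} has a compact global attractor, see \cite{Tem}.

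We use two classical facts on linear forms, see \cite{Sp}. By Dirichlet's theorem, every $b$ satisfies
\begin{equation}\label{dir}
\gamma(N)\le C|b|N^{1-d}.
\end{equation}
By the Khintchine--Groshev theorem, almost every $b$ is non-resonant and satisfies
\begin{equation}\label{KG}
\omega=d-1,\qquad \liminf_{N\to\infty}N^{d-1}\gamma(N)=0.
\end{equation}
The first of our two lemmas goes back to Khintchine. We include its short proof.

\begin{lemma}\label{plane}
Let $d=2$ and let $b$ be non-resonant. There are arbitrarily large $N$ with $\gamma(N)\ge\frac{|b|}{4N}$. In particular, $\hat\omega=1$.
\end{lemma}

\begin{proof}
Since $0<\gamma(N)\to0$, there are arbitrarily long $k'\in\Z^2$ such that $|k'\cdot b|<|k\cdot b|$ for all $k\in\Z^2$ with $0<|k|<|k'|$. Put $N=|k'|/2$ and let $k$ realize $\gamma(N)$. The vectors $k$ and $k'$ are not parallel, because the longer one has the smaller product with $b$. Therefore
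$$
|b|\le|\det(k,k')|\,|b|=|(k\cdot b)k'-(k'\cdot b)k|\le2|k'|\gamma(N)=4N\gamma(N).
$$
Together with \eqref{dir}, this gives $\hat\omega=1$.
\end{proof}

The second lemma bounds a sum over all frequencies by the divisor at a single scale. This is the reason why the uniform exponent appears in Theorem \ref{main}(i).

\begin{lemma}\label{sum}
Let $N\ge3$, $\gamma:=\gamma(N)>0$ and $\nu:=\gamma N^{-2}$. Then
\begin{equation}\label{sigma}
\sigma^2:=\sum_{k\in\Z^d\setminus\{0\}}\frac1{(k\cdot b)^2+\nu^2|k|^4}\le C\,\frac{\ell(N)}{\gamma^2}.
\end{equation}
\end{lemma}

\begin{proof}
Identify $b^\perp$ isometrically with $\R^{d-1}$, and let $\xi_\perp$ be the orthogonal projection of $\xi\in\R^d$ onto it. Divide $\R^d$ into the boxes
$$
Q_{j,m}=\Big\{\xi:\ \frac{\xi\cdot b}\gamma\in j+[0,1),\ \ \frac{2\xi_\perp}N\in m+[0,1)^{d-1}\Big\},
$$
where $j\in\Z$ and $m\in\Z^{d-1}$. Note that $\gamma\le|b|$. If $k$ is the difference of two lattice points in one box, then $|k\cdot b|<\gamma$ and $|k|^2\le1+N^2/2\le N^2$, so $k=0$. Thus each box contains at most one lattice point.

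For $k\ne0$, either $|k\cdot b|\ge\gamma$ or $|k|>N$. Hence
$$
(k\cdot b)^2+\nu^2|k|^4=\gamma^2\Big(\frac{(k\cdot b)^2}{\gamma^2}+\frac{|k|^4}{N^4}\Big)\ge\gamma^2,
$$
and for $k\in Q_{j,m}$ this quantity is at least $c\gamma^2(1+j^2+|m|^4)$. After summation in $j$, the boxes with a given $m$ contribute at most $C\gamma^{-2}(1+|m|^2)^{-1}$. For $d=2$ this is summable in $m$.

Let $d=3$. The points with $|k|\le N^4$ have $|m|\le CN^3$, so they contribute at most $C\gamma^{-2}\log N$. The remaining points contribute at most
$$
\nu^{-2}\sum_{|k|>N^4}|k|^{-4}\le C\nu^{-2}N^{-4}=C\gamma^{-2}.\qedhere
$$
\end{proof}

\section{Blow up of solutions and large equilibria}\label{s2}

Both constructions of this section use plane waves whose wave vector is orthogonal, or almost orthogonal, to $b$. The first one reduces to the classical energy argument of \cite{Le,EZ}.

\begin{theorem}\label{Th.blow}
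Let $0<p\le1$ and let $k\cdot b=0$ for some $k\in\Z^d\setminus\{0\}$. For all large $A$, the solution of \eqref{cch} with $u_0=A\sin(k\cdot x)$ blows up in finite time.
\end{theorem}

\begin{proof}
By uniqueness, $u(t)$ is invariant under translations along $b$. Hence $Bu=0$ and $\Dt u=-\Delta\mu$, where $\mu=\Delta u+|u|^pu$. The energy
$$
E=\tfrac12\|\nabla u\|^2-\tfrac1{p+2}\la|u|^{p+2}\ra
$$
satisfies $E'=-\|\nabla\mu\|^2\le0$, and $E(0)<0$ for large $A$. Put $I=\|(-\Delta)^{-1/2}u\|^2\le\|u\|^2$. Then
$$
\tfrac12I'=(\mu,u)=-2E+\tfrac p{p+2}\la|u|^{p+2}\ra\ge\tfrac p{p+2}I^{1+p/2}.
$$
Since $I(0)>0$, the solution cannot be global.
\end{proof}

For non-resonant $b$, the relevant quantity is
$$
\kappa_p(b):=\liminf_{N\to\infty}N^{\frac2p-4}\gamma(N).
$$

\begin{theorem}\label{Th.eq}
For every $0<p\le1$ there is $\eb_p>0$ with the following property. If $\kappa_p(b)<\eb_p$, then the set of equilibria of \eqref{cch} is unbounded in $H$.
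\end{theorem}

\begin{proof}
Let $k\in\Z^d\setminus\{0\}$ and let $U$ be odd and $2\pi$-periodic. The function $u(x)=|k|^{2/p}U(k\cdot x)$ is an equilibrium if
\begin{equation}\label{ode}
(U''+|U|^pU)''+\eb UU'=0,\qquad \eb=\eb(k):=|k|^{\frac2p-4}\,k\cdot b.
\end{equation}
Let $X^j$ be the space of odd $2\pi$-periodic functions of class $C^j$. The operator $\partial_y^2:X^2\to X^0$ is an isomorphism, so it suffices to find zeros of the $C^1$-map
$$
F:X^2\times\R\to X^0,\qquad F(U,\eb)=U''+|U|^pU+\eb\,\partial_y^{-2}(UU').
$$

All nonzero solutions of $U''+|U|^pU=0$ are periodic, and those with $U(0)=0$ are odd. The scaling $U\mapsto r^{2/p}U(r\,\cdot)$ therefore provides a nonzero $U_0\in X^2$ with $F(U_0,0)=0$. The derivative of $F$ in $U$ at this point is
$$
\phi\mapsto\phi''+(p+1)|U_0|^p\phi,
$$
a Fredholm operator of index zero. Differentiating the scaling in $r$, we see that $\phi_0=\frac2pU_0+yU_0'$ solves the linearized equation on $\R$, with $\phi_0(0)=0$ and $\phi_0'(0)\ne0$. So every element of the kernel is a multiple of $\phi_0$. But all functions in $X^2$ vanish at $\pi$, while $\phi_0(\pi)=\pi U_0'(\pi)\ne0$. The kernel is thus trivial. By the implicit function theorem, there is $\eb_p>0$ such that \eqref{ode} has a solution $U\in X^2$ with $\|U\|\ge\frac12\|U_0\|$ whenever $|\eb|<\eb_p$.

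The resulting equilibrium has norm at least $\frac12|k|^{2/p}\|U_0\|$. It remains to find arbitrarily long $k$ with $|\eb(k)|<\eb_p$. If $b$ is resonant, take the multiples of a lattice vector orthogonal to $b$. Otherwise let $k_N$ realize $\gamma(N)$. Then $|k_N|\to\infty$ by \eqref{dir}. For $p\le\frac12$ we have $|\eb(k_N)|\le N^{2/p-4}\gamma(N)$, which is less than $\eb_p$ for arbitrarily large $N$. For $p>\frac12$ we have $|\eb(k_N)|\le\gamma(N)\to0$.
\end{proof}

\section{The multidimensional convective CH equation: global existence}\label{s3}

At amplitude $M$, the unstable frequencies of \eqref{gen} are those with $|k|^2\lesssim\lambda+aM^p$. A plane wave of this amplitude steepens at the rate $M|k\cdot b|$. One may therefore expect decay if every unstable plane wave steepens faster than the instability grows. The main theorem of this section says that this condition suffices for arbitrary solutions.

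\begin{theorem}\label{Th.trap}
There is an absolute constant $K$ with the following property. Let $f$ satisfy \eqref{f}, and let $N\ge3$ and $M>0$ satisfy
\begin{equation}\label{adm}
K\ell(N)(\lambda+aM^p)^2\le N^4\le M\gamma(N).
\end{equation}
Then every solution of \eqref{gen} with $\|u_0\|\le M/2$ is global, and
$$
\|u(t)\|\le M\ \text{ for }t\ge0,\qquad \|u(t)\|\le M/4\ \text{ for }t\ge K\ell(N)N^{-4}.
$$
\end{theorem}

Let $\gamma$, $\nu$ and $\sigma$ be as in Lemma \ref{sum}. Let $R$ be the Fourier multiplier with symbol $(ik\cdot b+\nu|k|^2)^{-1}$ for $k\ne0$ and $0$ for $k=0$. It maps real functions to real functions and inverts $B-\nu\Delta$ on $H$. The Cauchy--Schwarz inequality and Parseval's identity give, for all $v\in L^2$,
\begin{equation}\label{R}
\|Rv\|_\infty\le\sigma\|v\|,\qquad \|BRv\|\le\|v\|,\qquad \nu\|\Delta Rv\|\le\|v\|.
\end{equation}
We define
$$
J:=\tfrac12(Ru,u^2),\qquad Z:=\|u\|_4^4.
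$$

\begin{lemma}\label{key}
Let $N\ge3$ and $N^4\le M\gamma(N)$. Let $u$ have zero mean and the regularity of Proposition \ref{local}. Suppose that, on some time interval,
$$
\Dt u+uBu+\Delta(\Delta u+g)=0,\qquad\|u(t)\|\le M,
$$
where $g$ is locally square integrable in $(t,x)$. Then, on this interval,
\begin{equation}\label{J}
|J|\le\Theta\|u\|^2,\qquad \ddt J\ge\frac Z{24}-\Theta\big(\|\Delta u\|^2+\|g\|^2\big).
\end{equation}
Here $\Theta:=C_1\ell(N)M^2N^{-4}$, and $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
Put $w=Ru$, $\mu=\Delta u+g$ and $Y=\|\Delta u\|+\|g\|$. We have $\ddt J=(wu,\Dt u)+\frac12(R\Dt u,u^2)$. By the equation,
\begin{align*}
(wu,\Dt u)&=\tfrac13(Bw,u^3)-(\Delta(wu),\mu),\\
\tfrac12(R\Dt u,u^2)&=-\tfrac14(BR(u^2),u^2)-\tfrac12(\Delta R\mu,u^2).
\end{align*}
Since $u$ has zero mean, $Bw=u+\nu\Delta w$. Hence
\begin{multline}\label{id}
\ddt J=\tfrac13Z-\tfrac14(BR(u^2),u^2)\\
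+\tfrac13(\nu\Delta w,u^3)-(\Delta(wu),\mu)-\tfrac12(\Delta R\mu,u^2).
\end{multline}
By the second inequality in \eqref{R}, the first two terms on the right add up to at least $(\frac13-\frac14)Z=\frac1{12}Z$. We estimate the other three.

The operator $R$ commutes with derivatives. So \eqref{R} gives both $\|\nu\Delta w\|_\infty\le\nu\sigma Y$ and $\|\nu\Delta w\|\le M$, and therefore $\|\nu\Delta w\|_4^4\le\nu^2\sigma^2M^2Y^2$. By the inequalities of H\"older and Young,
$$
\tfrac13|(\nu\Delta w,u^3)|\le\tfrac13Z^{3/4}\|\nu\Delta w\|_4\le\tfrac1{48}Z+C\nu^2\sigma^2M^2Y^2.
$$
Next, using $\|\nabla u\|^2\le\|u\|\|\Delta u\|$, we find
\begin{align*}
\|\Delta(wu)\|&\le\|w\|_\infty\|\Delta u\|+2\|\nabla w\|_\infty\|\nabla u\|+\|\Delta w\|_\infty\|u\|\\
&\le4\sigma\|u\|\|\Delta u\|,
\end{align*}
so that $|(\Delta(wu),\mu)|\le4\sigma MY^2$. Finally,
$$
\tfrac12|(\Delta R\mu,u^2)|\le\tfrac12\nu^{-1}YZ^{1/2}\le\tfrac1{48}Z+3\nu^{-2}Y^2.
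$$

Set $\theta=\nu^2\sigma^2M^2+\nu^{-2}$ and note that $2\sigma M\le\theta$. Inserting the three estimates into \eqref{id}, we obtain
$$
\ddt J\ge\tfrac1{24}Z-C\theta Y^2.
$$
Also $|J|\le\frac12\sigma M\|u\|^2\le\theta\|u\|^2$. Lemma \ref{sum} gives $\nu^2\sigma^2\le C\ell(N)N^{-4}$, and the assumption on $M$ gives $\nu^{-2}=N^4\gamma^{-2}\le M^2N^{-4}$. Thus $\theta\le C\ell(N)M^2N^{-4}$, which proves \eqref{J}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.trap}]
Take $K=10^5C_1$. Let $[0,T)$ be the largest interval on which the solution exists and $\|u(t)\|<M$. Multiplication of \eqref{gen} by $2u$ gives
\begin{equation}\label{en}
\ddt\|u\|^2+\|\Delta u\|^2\le\|f(u)\|^2.
\end{equation}
We introduce the corrected energy
$$
\E:=\|u\|^2-\frac J{2\Theta}.
$$
It is continuous on $[0,T)$ and locally absolutely continuous on $(0,T)$. By \eqref{en} and Lemma \ref{key} with $g=f(u)$,
\begin{equation}\label{E}
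\tfrac12\|u\|^2\le\E\le\tfrac32\|u\|^2,\qquad
\ddt\E\le\frac32\|f(u)\|^2-\frac Z{48\Theta}.
\end{equation}

Consider a time at which $\E\ge M^2/32$. Then $\|u\|^2\ge M^2/48$. H\"older's inequality and the bound $Z\ge\|u\|^4$ yield
$$
\la|u|^{2+2p}\ra\le\|u\|^{2-2p}Z^p\le\|u\|^{2p-2}Z,\qquad \|u\|^2\le\|u\|^{-2}Z.
$$
Since $|f(u)|\le\lambda|u|+a|u|^{1+p}$, it follows that
$$
\frac32\|f(u)\|^2\le\frac32(\lambda+aM^p)^2\frac Z{\|u\|^2}\le72(\lambda+aM^p)^2\frac Z{M^2}\le\frac Z{96\Theta}.
$$
The last step uses the first inequality in \eqref{adm}. Consequently,
\begin{equation}\label{dec}
\ddt\E\le-\frac Z{96\Theta}\le-\frac{M^4}{96\cdot48^2\,\Theta}\qquad\text{whenever }\ \E\ge\frac{M^2}{32}.
\end{equation}

Initially $\E\le\frac38M^2$. By \eqref{dec} this bound persists, so $\|u\|^2\le\frac34M^2$ on $[0,T)$. Proposition \ref{local} then gives $T=\infty$. Again by \eqref{dec}, we have $\E\le M^2/32$ for all
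$$
t\ge36\cdot48^2\,\Theta M^{-2},
$$
and in particular for $t\ge K\ell(N)N^{-4}$. At these times $\|u\|^2\le2\E\le M^2/16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The resonant case is Theorem \ref{Th.blow}. Let $b$ be non-resonant. We prove (i) and (ii) for every $f$ satisfying \eqref{f}.

(i) Choose $s>\hat\omega$ with $p(4+s)<2$. There are arbitrarily large $N$ with $\gamma(N)\ge N^{-s}$. For such $N$ put $M=N^{4+s}$. The second inequality in \eqref{adm} holds. The first holds when $N$ is large, because $M^{2p}=N^{2p(4+s)}$ and $2p(4+s)<4$. Thus Theorem \ref{Th.trap} applies with arbitrarily large $M$, and this covers all initial data.

(ii) Choose $s>\omega$ with $p(4+s)<2$. Now $\gamma(N)\ge N^{-s}$ for {\it all} large $N$. Hence there is $M_0$ such that \eqref{adm} holds for all the pairs
$$
M_j=2^jM_0,\qquad N_j=M_j^{1/(4+s)},\qquad j\ge0.
$$
Put $t_j=K\ell(N_j)N_j^{-4}$. After increasing $M_0$, we have $\sum_jt_j\le1$. By Theorem \ref{Th.trap}, a solution of norm at most $M_j/2$ has norm at most $M_j/4$ after the time $t_j$ and ever after. We start from any $j$ with $\|u_0\|\le M_j/2$ and descend to $j=0$. This gives $\|u(t)\|\le M_0/4$ for $t\ge1$. The attractor exists by the observation following Proposition \ref{local}.

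(iii) Here $\frac2p-4<\omega$, so $\kappa_p(b)=0$ and Theorem \ref{Th.eq} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (a) follows from Theorem \ref{main} and Lemma \ref{plane}. For (b), let $b$ satisfy \eqref{KG}. Theorem \ref{main} decides all $p\ne\frac2{d+3}$. For $p=\frac2{d+3}$ we have $\frac2p-4=d-1$. Hence $\kappa_p(b)=0$, and Theorem \ref{Th.eq} excludes an absorbing ball.
\end{proof}

\begin{remark}
For $d=2$ there is no logarithm in \eqref{adm}, and the two halves of the argument match up to a constant. For \eqref{cch}, take $M=(N^4/K)^{1/(2p)}$. Then \eqref{adm} becomes $N^{2/p-4}\gamma(N)\ge K^{1/(2p)}$. So \eqref{cch} is dissipative if $\kappa_p(b)>K^{1/(2p)}$, and it is not dissipative if $\kappa_p(b)<\eb_p$.

For example, let $p=\frac25$ and let $b$ be {\it badly approximable}, that is, $\inf_NN\gamma(N)>0$. Then the equation is dissipative for long vectors in this direction and not dissipative for short ones. By Lemma \ref{plane}, all solutions with $p=\frac25$ are global and bounded for every non-resonant $b$ with $|b|\ge4K^{5/4}$.
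\end{remark}

\begin{remark}
The zero mean condition is not essential in (i) and (ii). If $\la u_0\ra=m$, then $u(t,x+mtb)-m$ solves \eqref{gen} with the nonlinearity $f(\cdot+m)-f(m)$. The latter satisfies \eqref{f} with $\lambda+a|m|^p$ in place of $\lambda$. The constants then depend on $m$.
\end{remark}

\section{Related problems}\label{s4}

\subsection{The Kuramoto--Sivashinsky equation with a scalar Burgers term}

Consider
\begin{equation}\label{ks}
\Dt u+uBu+\Delta^2u+\lambda\Delta u=0\quad\text{on }\T^d,\qquad\lambda\ge4.
\end{equation}
In the two-dimensional falling film equation studied in \cite{Pi}, the instability acts only along the flow. In \eqref{ks} it acts in all directions. If $k\cdot b=0$ for a lattice vector with $0<|k|^2<\lambda$, then the mode $\sin(k\cdot x)$ grows exponentially forever. For non-resonant $b$ there is an attractor, and we can estimate its size from both sides.

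\begin{theorem}\label{Th.ks}
Let $d\in\{2,3\}$ and let $b$ be non-resonant. Then \eqref{ks} has a global attractor $\mathcal A_\lambda\subset H$. Its radius $r(\lambda):=\max_{u\in\mathcal A_\lambda}\|u\|$ satisfies
\begin{equation}\label{two}
c\,\lambda^{3/2}\max_{0<|k|\le\sqrt\lambda/2}\frac{|k|}{|k\cdot b|}\le r(\lambda)\le\frac{N_\lambda^4}{\gamma(N_\lambda)},
\end{equation}
where $k\in\Z^d$ and $N_\lambda=C\sqrt\lambda\,\ell(\lambda)^{1/4}$. If $\omega=d-1$, then
$$
r(\lambda)=\lambda^{\frac{d+3}2+o(1)}\quad\text{as }\lambda\to\infty.
$$
If $d=2$ and $b$ is badly approximable, then $c_b\lambda^{5/2}\le r(\lambda)\le C_b\lambda^{5/2}$.
\end{theorem}

\begin{proof}
Here $a=0$, so \eqref{adm} holds for $N=N_\lambda$ and every $M\ge N_\lambda^4/\gamma(N_\lambda)$. Repeated use of Theorem \ref{Th.trap} gives dissipativity and the upper bound.

For the lower bound we follow the unstable mode until it becomes nonlinear, in the manner of \cite{GS}. Fix $k$ with $0<|k|\le\sqrt\lambda/2$. The functions of $k\cdot x$ form an invariant subspace. Let $q\in\Z k$ maximize $\lambda|q|^2-|q|^4$, and call the maximum $\alpha$. Some multiple of $k$ has length between $\sqrt\lambda/4$ and $\sqrt\lambda/2$. Hence $\alpha\ge\frac3{64}\lambda^2$ and $|q|<\sqrt\lambda$, and
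$$
\beta:=|q\cdot b|\le\sqrt\lambda\,|k\cdot b|/|k|.
$$

Let $v=A(t)\sin(q\cdot x)$, where $A(t)=A_0e^{\alpha t}$ and $A_0>0$ is small. Let $u$ solve \eqref{ks} with $u(0)=v(0)$. The difference $z=u-v$ satisfies
$$
\Dt z+\Delta^2z+\lambda\Delta z+B(vz)+zBz+vBv=0,\qquad z(0)=0.
$$
Multiplying by $z$, we get
$$
\tfrac12\ddt\|z\|^2\le\big(\alpha+\tfrac12\beta A\big)\|z\|^2+\beta A^2\|z\|.
$$
As long as $\beta A\le\alpha$, Gronwall's inequality gives $\|z\|\le2\beta A^2/\alpha$. At the time when $A=\alpha/(8\beta)$, we therefore have
$$
\|u\|\ge\frac A{\sqrt2}-\frac A4\ge\frac\alpha{32\beta}.
$$
This time tends to infinity as $A_0\to0$. Since $\mathcal A_\lambda$ attracts bounded sets, $r(\lambda)\ge\alpha/(32\beta)$. This proves \eqref{two}.

Finally, suppose that $\gamma(N)\ge c_0N^{-s}$ for all $N\ge1$, and let the constants depend on $b$, $c_0$ and $s$. Then $r(\lambda)\le CN_\lambda^{4+s}$. Let $k$ realize $\gamma(N)$ for $N=\sqrt\lambda/2$. By \eqref{dir},
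$$
c_0|k|^{-s}\le|k\cdot b|\le CN^{1-d},
$$
so $|k|/|k\cdot b|\ge cN^{(d-1)(1+1/s)}$. If $\omega=d-1$, any $s>d-1$ may be used. In the badly approximable planar case we take $s=1$. The last two assertions now follow from \eqref{two}.
\end{proof}

\begin{remark}
With $L=\sqrt\lambda$, the function $L^{-3}u(L^{-4}t,L^{-1}x)$ solves \eqref{ks} with $\lambda=1$ on the torus of side $2\pi L$. For almost every $b$, the largest root mean square amplitude on its attractor is therefore $L^{d+o(1)}$. In one dimension the same quantity is $O(L^{1/3})$, see \cite{IKX}.
\end{remark}

\subsection{The Kolmogorov--Sivashinsky--Spiegel equation in the plane}

We now take the double-well potential:
\begin{equation}\label{kss}
\Dt u+uBu+\Delta(\Delta u+\lambda u-\delta u^3)=0\quad\text{on }\T^2,\qquad\lambda,\delta>0.
\end{equation}
The free energy $E=\frac12\|\nabla u\|^2-\frac\lambda2\|u\|^2+\frac\delta4\|u\|_4^4$ satisfies $E'\le\frac{|b|^2}{16}\|u\|_4^4$. For fixed $\delta$ this bounds the $H^1$-norm on finite time intervals, so smooth data give global smooth solutions.

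In one dimension, \cite[Theorem 5.1]{EKZ} provides an absorbing ball which is uniform as $\delta\to0$. In the plane this fails if $k\cdot b=0$ for a lattice vector with $0<|k|^2<\lambda$. Indeed, there are then lamellar equilibria $\delta^{-1/2}U(k\cdot x)$, where $U$ is a nonzero odd $2\pi$-periodic solution of $|k|^2U''+\lambda U-U^3=0$. For every irrational direction the uniform estimate holds.

\begin{theorem}\label{Th.kss}
Let $d=2$ and let $b$ be non-resonant. Every smooth solution of \eqref{kss} with zero mean satisfies
$$
\|u(t)\|\le C\|u_0\|e^{-\alpha t}+C_*,
$$
where the positive constants $C$, $\alpha$, $C_*$ may depend on $\lambda$ and $b$, but not on $\delta$.
\end{theorem}

\begin{proof}
Multiplication by $2u$ gives
\begin{equation}\label{en2}
\ddt\|u\|^2+\|\Delta u\|^2+6\delta\|u\nabla u\|^2\le\lambda^2\|u\|^2.
\end{equation}
Let $v=|u|u$ and choose $m\in\R$ with $|m|m=\la v\ra$. Then $|u-m|^2\le2|v-\la v\ra|$ pointwise. The zero mean condition and Poincar\'e's inequality give
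$$
\|u\|^2\le\|u-m\|^2\le2\|v-\la v\ra\|\le4\|u\nabla u\|.
$$
So $y=\|u\|^2$ satisfies $y'\le\lambda^2y-\frac38\delta y^2$. Put $t_0=\lambda^{-2}\log9$. Comparison with the logistic equation yields
$$
\|u(t)\|\le3\|u_0\|\ \text{ for }t\le t_0,\qquad \delta\|u(t)\|^2\le3\lambda^2\ \text{ for }t\ge t_0.
$$

Let $t\ge t_0$. Agmon's inequality $\|u\|_\infty^2\le C\|u\|\|\Delta u\|$, which holds on $\T^2$ for functions with zero mean, gives $\|\delta u^3\|\le C\lambda^2\|\Delta u\|$. Hence $g=\lambda u-\delta u^3$ satisfies
$$
\|\Delta u\|^2+\|g\|^2\le\Lambda\big(\|\Delta u\|^2+\|\lambda u\|^2\big),
$$
where $\Lambda\ge1$ depends only on $\lambda$. Thus, under the assumptions of Lemma \ref{key}, the inequalities \eqref{J} hold with $\lambda u$ in place of $g$ and $\Lambda C_1$ in place of $C_1$. By \eqref{en2}, inequality \eqref{en} holds with $f(u)=\lambda u$.

These are the only estimates used in the proof of Theorem \ref{Th.trap}. So that theorem applies from any initial time $t\ge t_0$, with $a=0$ and with $\Lambda K$ in place of $K$. Fix $N\ge3$ with $N^4\ge\Lambda K\lambda^2$. Then every $M\ge N^4/\gamma(N)$ is allowed. A solution of norm at most $M/2$ stays below $M$, and it is below $M/4$ after the fixed time $\Lambda KN^{-4}$. Iteration completes the proof.
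\end{proof}

\begin{remark}
The order parameter $\sqrt\delta\,u$ solves the usual convective CH equation with a fixed double-well potential and driving field $b/\sqrt\delta$. By Theorem \ref{Th.kss}, its $L^2$-norm is eventually $O(\sqrt\delta)$. Thus a strong field in any irrational direction suppresses phase separation on the torus, for all initial data with zero mean. Lamellae parallel to a rational direction, when they exist, survive a field of any strength in that direction.
\end{remark}

\end{document}
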